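# Absence of dynamic order and phase coexistence in the three-dimensional random-field Ising model under a slowly oscillating field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Glauber dynamics of an Ising ferromagnet in an oscillating field whose amplitudes are quenched random variables. For the simple cubic lattice, effective-field theory (EFT) predicts a frequency-independent ferromagnetic region and, for bimodal amplitudes, a ferromagnetic–paramagnetic coexistence region at every frequency. We analyze the lattice dynamics without any decoupling approximation. If the static model satisfies a finite-box decay condition at one amplitude reached during the cycle, we prove that at all sufficiently low frequencies there is a unique periodic state, which attracts every initial state and has zero dynamic order parameter. For the bimodal model we verify the condition at low temperature for all amplitudes above $4.4J$, and in an explicit region at higher temperature. The first range contains the whole low-temperature part of the EFT coexistence region, and both overlap the EFT ferromagnetic region.

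## I. Introduction

The equilibrium random-field Ising model (RFIM) [1] orders in three dimensions at weak disorder [2] and has exponentially decaying correlations at strong disorder [3,4]. For bimodal fields $\pm h$ on the cubic lattice, ground-state computations place the transition near $h=2.2J$ [5]. The explicit low-temperature criterion of Camia, Jiang and Newman [4] requires $h>6J$, where the field on a site outweighs all its neighbors.

In an oscillating field, a ferromagnet can have a nonzero cycle-averaged magnetization $Q$. This dynamic order was found in mean-field theory by Tomé and de Oliveira [6]; see Ref. [7] for a recent treatment. It has been simulated in three dimensions [8] and with random bonds [9]. For the pure square lattice, Korniss, Rikvold and Novotny [10] concluded from simulations and droplet arguments that the first-order dynamic transition is absent.

Yüksel, Vatansever, Akıncı and Polat [11] made the amplitude of the oscillating field random and obtained the phase diagrams within EFT. For bimodal amplitudes, their ferromagnetic (F) region does not depend on the frequency. They also found, at all frequencies, a coexistence region (F+P), where the initial condition selects a ferromagnetic or a paramagnetic (P) state. They left open how this picture changes when multisite correlations are retained. The rigorous results on disordered Glauber dynamics known to us [12–14] concern time-independent rates. They do not cover a drive that takes a low-temperature ferromagnet through zero field twice per cycle.

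In this paper we keep all correlations and show that both predictions fail at low frequency. Section II defines the model, Sec. III contains the results and proofs, and Sec. IV gives our conclusions.

## II. Formulation

On $\mathbb Z^d$, $d\ge2$, let

$$\mathcal H=-J\sum_{\langle xy\rangle}S_xS_y-\sum_xH_x(t)S_x,\qquad H_x(t)=H_0a_x\cos\omega t, \tag{1}$$

with $J>0$, $S_x=\pm1$, and independent identically distributed $a_x\in[-1,1]$. In the trimodal distribution of Ref. [11], $a_x=0$ with probability $p$ and $a_x=\pm1$ with probability $(1-p)/2$ each. The bimodal case is $p=0$. Put $\beta=1/k_BT<\infty$ and $\tau=2\pi/\omega$.

Each site has a Poisson clock of rate one, and each ring carries a uniform mark in $[0,1]$. At a ring, $S_x$ becomes $+1$ if the mark is below

$$\tfrac12\Big\{1+\tanh\beta\Big[J\sum_{y\sim x}S_y+H_x(t)\Big]\Big\},$$

and $-1$ otherwise. This is the process approximated in Ref. [11]. A mark below $\tfrac12[1-\tanh\beta(2dJ+H_0)]$ gives $+1$ whatever the neighbors are, and we call it a *reset*.

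We write $P$ for probability over the clocks and marks at fixed disorder, and $\Pr$ and $\mathbb E$ for probability and expectation over the disorder. The cube of sup-norm radius $R$ about $x$ is $B_R(x)$, with $B_R=B_R(0)$. The outer vertex boundary of $V$ is $\partial V$. Constants $C,c>0$ never depend on $\omega$.

**Coupling.** Run two copies in a region $U$ with the same marks. Start them at time $u$ from all plus and all minus, with the spins outside $U$ frozen at those values. Let $D(U,u;x,t)$ be the event that they differ at $(x,t)$. Updates preserve the order of configurations, so these copies enclose any copy run in a larger region from an earlier time. In particular, $D$ grows when $U$ shrinks or $u$ increases.

**Propagation bound.** Influence travels along chains of rings at successive neighboring sites and increasing times. Within a time interval of length $t$, a chain of $\ell$ rings ends at $x$ with probability at most

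$$(2dt)^\ell/\ell!\le e^{-\ell}\qquad(\ell\ge vt,\quad v=16d). \tag{2}$$

Without such a chain, the spin at $x$ during the interval depends only on the initial spins and marks in $B_\ell(x)$.

**Static condition.** For the equilibrium model with fields $ha_x$, define the boundary influence

$$I_U(x)=\tfrac12\big(\langle S_x\rangle_U^+-\langle S_x\rangle_U^-\big),\qquad I_R(x)=I_{B_R(x)}(x),\qquad \bar I_R=\mathbb E I_R(0).$$

By the FKG inequality, $I_U$ decreases as $U$ grows. Our hypothesis is

$$2d(12R+6)^{d-1}\,\bar I_R<1\quad\text{for some }R\ge1. \tag{3}$$

It holds whenever $\bar I_R$ decays faster than $R^{-(d-1)}$, as is expected throughout the static paramagnetic phase.

## III. Results and discussion

### A. Main results and comparison with EFT

**Theorem 1.** *Suppose that (3) holds at temperature $T>0$ for some $h\in[0,H_0]$. There is $\omega_0>0$ such that, for each $\omega\in(0,\omega_0)$, almost every disorder realization and every $x$,*

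$$\lim_{t\to\infty}\ \sup_u P\big(D(\mathbb Z^d,u;x,u+t)\big)=0.$$

*There is then exactly one $\tau$-periodic state, and it attracts every initial state. It satisfies $\langle S_x(t+\tau/2)\rangle=-\langle S_x(t)\rangle$, so that $Q_x=\tau^{-1}\oint\langle S_x\rangle\,dt=0$ at every site.*

**Theorem 2.** *For $d=3$ and trimodal amplitudes, (3) holds in each of the following cases.*

*(a) $h>4.4J$, and $T$ and $p$ are below positive thresholds depending on $h$.*

*(b) $p=0$, $\tanh\beta J<2/5$, and*

$$\cosh^2(2\beta h)>\frac{4\sigma(5\lambda-\sigma)}{4-(5\sigma-2\lambda)^2},\qquad \sigma=\sinh2\beta J,\quad\lambda=\cosh2\beta J. \tag{4}$$

*(c) $h>6J$, $p$ is below the site percolation threshold $p_c$, and $T$ is sufficiently small.*

Part (b) covers $k_BT>2.37J$. It allows $h\ge2.83J$ at $k_BT=2.5J$, and $h\ge2.28J$ at $k_BT=3J$. Part (c) is a standard strong-field estimate (compare Ref. [4]).

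For comparison, the EFT equation of Ref. [11] is $\dot m=-m+\sum_j\Lambda_j(t)m^j$. The sum is the mean of $F(J\sum_{y=1}^6S_y)$ over independent spins of mean $m$, where $F(z)=\mathbb E\tanh\beta[z+H_x(t)]$. Since $F$ is odd, the sign of $m$ is conserved and the P solution is $m\equiv0$. Its Floquet exponent is $\bar\Lambda_1-1$, where

$$\bar\Lambda_1=\tfrac1{16}\big[15\bar F(2J)+12\bar F(4J)+3\bar F(6J)\big]$$

and bars denote cycle averages. This quantity does not depend on $\omega$, and it decreases with $H_0$. If $\bar\Lambda_1>1$, every positive solution converges to a positive periodic one, because the period map is increasing and repels from zero. Coexistence therefore requires $\bar\Lambda_1\le1$.

For $p=0$ and $T\to0$ we have $\bar F(z)=(2/\pi)\arcsin\min(1,z/H_0)$. This gives $\bar\Lambda_1\approx1.002$ at $H_0=4.44J$. At low temperature, EFT thus predicts the F phase for all $H_0\le4.44J$, and its coexistence region lies entirely above $4.44J$. Taking $h=4.41J$ in the two theorems gives the following.

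**Corollary.** *For the bimodal model on $\mathbb Z^3$ there is $T_0>0$ such that, for every $0<T<T_0$ and $H_0\ge4.41J$, neither the F phase nor F+P coexistence occurs at sufficiently low frequency.*

The disagreement also occurs well inside the EFT ferromagnetic region. Take $k_BT=2.5J$ and $H_0=3J$. The instantaneous $\Lambda_1$ exceeds $0.96$ throughout the cycle, and exceeds $1.34$ during the third of the cycle in which $|\cos\omega t|\le1/2$. Hence $\bar\Lambda_1>1.08$, whereas the lattice model is paramagnetic at low frequency by Theorem 2(b).

Sections III B–D prove Theorem 1, and Secs. III E and F prove Theorem 2.

### B. Relaxation in a static field

If $x\in V$ and $V\cup\partial V\subset U$, then

$$I_U(x)\le I_V(x)\sum_{y\in\partial V}I_U(y). \tag{5}$$

To see this, couple the two Gibbs measures monotonically. The sum bounds the probability that they differ on $\partial V$. Given the spins on $\partial V$, the means of $S_x$ differ by at most $2I_V(x)$, and they are equal if those spins agree.

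**Lemma 1.** *Under (3), $\bar I_R\le e^{-2\sqrt R}$ for all large $R$.*

*Proof.* Apply (5) with $V=B_{2R}$ and $U=B_{3R+1}$. For $y\in\partial V$, the cubes $B_R(y)$ and $B_R$ are disjoint subsets of $U$. Independence gives $\bar I_{3R+1}\le2d(4R+1)^{d-1}\bar I_R^2$. The left side $u_R$ of (3) therefore obeys $u_{3R+1}\le u_R^2$. Iteration and monotonicity give $\bar I_R\le\exp(-cR^{\ln2/\ln3})$ for large $R$. ∎

Let $\delta_t(x)=P(D(\mathbb Z^d,0;x,t))$ for the dynamics in the constant fields $ha_x$.

**Lemma 2.** *Under (3), $\mathbb E\delta_t(0)$ decays faster than every power of $t$.*

The proof isolates rare slow regions, as in Refs. [13,14], and then uses a recursion of Martinelli and Olivieri [15].

*Proof.* For a large integer $n$, put

$$L=\lceil(\ln n)^3\rceil,\qquad R=4n^2,\qquad t_0=\exp\big(n^{1-1/(d+2)}\big).$$

Call $y$ *soft* if $I_L(y)>e^{-\sqrt L}$. By Lemma 1 this has probability at most $e^{-\sqrt L}$. Let $V(x)$ be the connected cluster of soft sites containing $x$, which may be empty.

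If $|V(x)|>n(4L+1)^d$, a greedy choice starting at $x$ gives $n$ soft sites at mutual distances greater than $2L$, connected by steps of length at most $2L+1$. Their softness events are independent, and there are at most $[e(4L+3)^d]^n$ such sets. This event therefore has probability at most $e^{-2n}$. Lemma 1 also gives $\Pr(I_R(x)>e^{-2n})\le e^{-2n}$. Outside a disorder event of probability $2|B_{nR}|e^{-2n}$, every $x\in B_{nR}$ thus satisfies

$$|V(x)|\le n(4L+1)^d,\qquad I_R(x)\le e^{-2n}.$$

Fix such a disorder and such an $x$. Let $U$ be the $L$-neighborhood of $\{x\}\cup V(x)\cup\partial V(x)$. Then $|U|\le n^{1+o(1)}$. No site of $\partial V(x)$ is soft, so (5) gives $I_U(x)\le n^{1+o(1)}e^{-\sqrt L}$.

Some translate of the grid of cubes of side $\ell$ cuts at most $d|U|/\ell$ bonds of $U$. Removing them changes Gibbs weights by a factor at most $e^{C|U|/\ell}$, and rates by bounded factors. It leaves independent pieces with spectral gaps at least $e^{-C\ell^d}$. Comparing variances and Dirichlet forms, with $\ell=\lceil|U|^{1/(d+1)}\rceil$, shows that the gap in $U$ is at least $\exp(-C|U|^{d/(d+1)})$ for either boundary condition.

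All Gibbs weights are at least $e^{-C|U|}$. Both copies in $U$ are therefore within total variation distance $e^{-n}$ of equilibrium at time $t_0$. Hence $\delta_{t_0}(x)\le I_U(x)+2e^{-n}$, and for large $n$

$$|B_R|\,\delta_{t_0}(x)\le e^{-2}.$$

Now let $\xi$ be a stationary copy started from an infinite-volume Gibbs state. Let $g_j(x)$ be the probability that $\xi$ differs at $(x,jt_0)$ from the copy started all plus. We claim that

$$g_{j+1}(x)\le\delta_{t_0}(x)\sum_{y\in B_R(x)}g_j(y)+I_R(x). \tag{6}$$

If the copies differ somewhere in $B_R(x)$ at time $jt_0$, the independent later marks must realize $D(\mathbb Z^d,jt_0;x,(j+1)t_0)$. This gives the first term. Otherwise, both copies lie between the processes in $B_R(x)$ started from $\xi(jt_0)$ with plus and with minus boundary. The law of $\xi(jt_0)$ on this cube lies stochastically between the stationary laws of those two processes. They consequently differ at $x$ with probability at most $I_R(x)$, which proves (6).

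Iterating (6) $n$ times gives $g_n(0)\le3e^{-2n}$. The same bound holds for the minus copy. Thus $\mathbb E\delta_{nt_0}(0)\le e^{-n}$ for large $n$. Since $\delta_t$ is nonincreasing and $\ln(nt_0)=o(n)$, the lemma follows. ∎

### C. Loss of memory during one cycle

Put

$$\gamma=\frac1{2d+6},\qquad\Theta_L=\exp(L^{\gamma/2}),\qquad\varepsilon_L=\exp(-L^\gamma).$$

For the driven dynamics, let $F_L(x,u)$ be the event that $D(B_L(x),u;x,t)$ occurs for some $t\in[u+\Theta_L,u+2\Theta_L]$. Call $x$ *$L$-good* if $\sup_uP(F_L(x,u))\le\varepsilon_L$, and *$L$-bad* otherwise. This property depends only on the amplitudes in $B_L(x)$. Write $\rho(L)=\Pr(0\text{ is }L\text{-bad})$.

**Lemma 3.** *Under the hypothesis of Theorem 1, let $L_0=\lceil2v\tau\rceil$. As $\omega\to0$, $\rho(L_0)$ decays faster than every power of $L_0$.*

*Proof.* Choose $t_*$ with $H_0\cos\omega t_*=h$, and put $s=\lceil\tau^{1/(2d+5)}\rceil$. By Lemma 2 and Markov's inequality, $\delta_s(y)\le s^{-d-2}$ for all $y\in B_{2L_0}$, except with a disorder probability smaller than every power of $L_0$. We show that the origin is then good.

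During $[t_*,t_*+s^2]$, the fields differ from $ha_x$ by at most $H_0\omega s^2$. Consider a subinterval $[u,u+s]$. The probability that a mark in $B_{vs}(y)$ falls between the static and driven thresholds, for some value of the neighbor sum, is at most $Cs^{d+1}\omega s^2\le Cs^{-d-2}$. Together with (2), this gives

$$P\big(D(\mathbb Z^d,u;y,u+s)\big)\le Cs^{-d-2}\qquad(y\in B_{2L_0}).$$

Let $q_j(y)=P(D(\mathbb Z^d,t_*;y,t_*+js))$. Unless a long chain occurs, a disagreement at $y$ requires one in $B_{vs}(y)$ a time $s$ earlier. It also requires the independent event just estimated. Hence, for $0\le j<s$,

$$q_{j+1}(y)\le Cs^{-d-2}\sum_{z\in B_{vs}(y)}q_j(z)+e^{-s}.$$

The total coefficient is below $1/e$ for large $s$. Therefore $q_s(y)\le3e^{-s}$ on $B_{L_0}$.

Now apply (2) over $[t_*,t_*+2\tau]$. The probability that $D(B_{L_0},t_*;0,t)$ occurs for some $t\in[t_*+s^2,t_*+s^2+\tau]$ is at most

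$$3|B_{L_0}|e^{-s}+e^{-L_0}.$$

The same bound holds after a shift by any number of periods. At most $\Theta_{L_0}+2$ such intervals cover $[u+\Theta_{L_0},u+2\Theta_{L_0}]$, and their starting times $t_*+j\tau$ all exceed $u$. Since $s/L_0^\gamma\to\infty$, the sum of the bounds is below $\varepsilon_{L_0}$. ∎

### D. Long times in the infinite lattice

Bad regions occur in every disorder realization and persist for all time. We control them by a multiscale argument of the kind developed by Klein [16]; see also Ref. [12]. Let $\alpha=4d/\gamma$, which is an integer, and put $L'=L^\alpha$. Then $\Theta_{L'}=\exp(L^{2d})$.

**Lemma 4.** *For all large $L$, uniformly in $\omega$, the origin is $L'$-good unless $B_{L'}$ contains $2\alpha$ $L$-bad sites at mutual distances greater than $2L$.*

*Proof.* Suppose there is no such family. The bad sites in $B_{L'}$ are then covered by fewer than $2\alpha$ cubes of radius $2L$. Abbreviate $\Theta=\Theta_L$ and $\Theta'=\Theta_{L'}$.

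On $F_{L'}(0,u)$, trace the disagreement backward in time. Stay at a site until its most recent ring. At that ring the two copies saw different neighbors, so step to a neighbor where they differ. Stop when the path leaves $B_{L'/2}$ or reaches time $u+\Theta'/2$.

*Case 1: the path leaves $B_{L'/2}$.* There is a cubic shell in $B_{L'/2}$, centered at the origin and of width at least $L'/(8\alpha)$, that contains no bad site. The path crosses it.

Say that the path visits the cell $(y,j)$ if it is at $y$ during $[u+(j+1)\Theta,u+(j+2)\Theta]$. By monotonicity, $F_L(y,u+j\Theta)$ then occurs. These events use disjoint sets of marks when $|y-y'|>2L$ or $|j-j'|\ge2$.

Select the first cell of the crossing. After selecting $(y,j)$, select the cell that follows the last visit of the crossing to $\{(y',j'):|y'-y|\le2L,\ |j'-j|\le1\}$. This produces at least $M=\lfloor L'/(20\alpha L)\rfloor$ cells with independent events. Each has at most $5(4L+3)^d$ possible positions given its predecessor. Case 1 therefore has probability at most

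$$2\Theta'|B_{L'}|\,\big[5(4L+3)^d\varepsilon_L\big]^M\le\varepsilon_{L'}/2,$$

because $M\ge c(L')^{1-1/\alpha}$ and $1-1/\alpha>\gamma$.

*Case 2: the path stays in $B_{L'/2}$ throughout $[u+\Theta'/2,u+\Theta']$.* This interval contains at least $\Theta'/(5\Theta)$ disjoint slabs $[w,w+\Theta+1]$. In each slab consider two independent events:

1. $D(B_L(y),w;y,w+\Theta)$ fails for every good $y\in B_{L'/2}$.
2. In the final unit of time, every bad site of $B_{L'/2}$ rings exactly once, with a reset, and no other neighbor of these sites rings.

The first has probability at least $1-|B_{L'}|\varepsilon_L\ge1/2$. The second has probability at least $e^{-CL^d}$.

If both occur, the path must be at a bad site at time $w+\Theta$. Going forward in time, it can enter a neighbor only at a ring of that neighbor that is not a reset, and there is none. It cannot stay either, because its own site is reset. So the path cannot cross this slab.

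Different slabs are independent. Case 2 thus has probability at most

$$\exp\big[-e^{-CL^d}\Theta'/(10\Theta)\big]\le\varepsilon_{L'}/2.$$

Adding the two cases proves the lemma. ∎

*Proof of Theorem 1.* Lemma 4 and independence give $\rho(L')\le[|B_{L'}|\rho(L)]^{2\alpha}$. Put $\nu=2\alpha d+1$. For large $L$, the bound $\rho(L)\le L^{-\nu}$ then implies $\rho(L')\le(L')^{-\nu}$. For small $\omega$, Lemma 3 starts this induction along $L_k=L_0^{\alpha^k}$.

By the Borel–Cantelli lemma, almost surely every $x$ is $L_k$-good for all large $k$. Restarting the coupling a time $\Theta_{L_k}$ before the observation gives

$$P\big(D(\mathbb Z^d,u;x,u+t)\big)\le\varepsilon_{L_k}\qquad\text{for all }u\text{ and all }t\ge\Theta_{L_k}.$$

As $u\to-\infty$, the plus and minus copies therefore converge monotonically to a common process. Its law is periodic and attracts every initial state, so it is the only periodic state. Finally, reversing all spins and shifting time by $\tau/2$ leaves the dynamics invariant for each disorder realization. Uniqueness gives the stated symmetry. ∎

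### E. Bimodal and trimodal distributions at low temperature

For independent fair signs $a_x$ on $\mathbb Z^3$, a *cluster* is a maximal connected set of constant sign. Call a cluster, and its sites, *small* if it has at most four sites.

**Lemma 5.** *The probability that a path of small sites joins the origin to distance $\ell$ is at most $Ce^{-c\ell}$.*

*Proof.* **Reduction to one step.** Given such a path, take a shortest sequence $A_0\ni0,A_1,\dots,A_k$ of successively adjacent small clusters that reaches distance $\ell$. Then $k\ge\ell/4-1$, and nonconsecutive clusters are not adjacent. Choose $z_i\in A_i$ adjacent to $A_{i-1}$.

Let $W$ consist of $A_0,\dots,A_{i-1}$ and their neighbors. Specifying these clusters and their signs reveals only the signs on $W$. Condition on them, and suppose by symmetry that $z=z_i$ is plus. It has a minus neighbor in $W$.

Call a site *free* if it lies outside $W$ and has no minus neighbor in $W$. The next cluster $A_{i+1}$ is minus and avoids $W$, so $z_{i+1}$ is free. Let $A$ be the cluster of $z$. Define the *score* as the number of free sites in $\partial A$ if $|A|\le4$, and as zero otherwise. We show that, for every $W$ and all signs on it,

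$$\text{expected score}\le0.994. \tag{7}$$

The expected number of sequences $(z_1,\dots,z_k)$ is then at most $18(0.994)^{k-1}$, which proves the lemma.

**Exploration.** We use one property of free sites: each neighbor of a free site is either a plus site of $W$ or an independent fair sign.

Grow a known part $A'$ of $A$, starting from $\{z\}$, in rounds of two steps.

1. Examine the nonfree neighbors of $A'$ and add the plus ones. Repeat until none is left unexamined.
2. Examine simultaneously all unexamined free neighbors and add the plus ones. If none is plus, stop.

Let $n$ count the free minus sites found so far. Let $V_s(n)$ bound the expected score just after a step 2 that has enlarged $A'$ to size $s$. Just before step 2, with $|A'|=s$ and $b$ free neighbors waiting, the expected score is at most

$$\Phi_s(n,b)=2^{-b}\Big[n+b+\sum_{j=1}^{4-s}\binom bjV_{s+j}(n+b-j)\Big]. \tag{8}$$

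A site adjacent to a connected set $K$ of size at most three has at least $6-|K|$ neighbors outside $K\cup\partial K$. Indeed, adjacent sites have no common neighbor and any two sites have at most two. So each site of $K$ beyond the first removes at most one more neighbor.

A free plus site added in a step 2 that ends at size $s$ therefore has at least $7-s$ unexamined neighbors. Choose $7-s$ of them, and let $f$ of these be free. Those $f$ will be waiting at the next step 2. Each of the others is plus with probability at least $1/2$, independently. Provided $\Phi_s$ decreases with $s$, we may thus take any

$$V_s(n)\ge\max_{0\le f\le7-s}2^{-(7-s-f)}\sum_{i=0}^{4-s}\binom{7-s-f}{i}\max_{b\ge f}\Phi_{s+i}(n,b). \tag{9}$$

Equations (8) and (9) are evaluated successively for $s=4,3,2$. They allow $V_4(n)=(n+3)/8$, then $V_3(n)=5n/16$ for $n\ge5$, and the following values, which are rounded upward.

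| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $V_3(n)$ | 0.50 | 0.65 | 0.85 | 1.05 | 1.31 |
| maximizing $f$ | 3 | 2 | 2 | 1 | 1 |
| $V_2(n)$ | 0.62 | 0.85 | 1.14 | 1.51 | 2.00 |
| maximizing $f$ | 3 | 2 | 1 | 1 | 0 |

With these values $\Phi_2\ge\Phi_3\ge\Phi_4$, as required. The inner maximum in (9) is attained at $b=\max(f,2-n)$. For example, $V_2(1)$ comes from $(5.2+3\cdot4.25+3\cdot3)/32<0.85$. Size two can follow a step 2 only in the first round, so $V_2(n)$ is needed only for $n\le4$.

**The first round.** If the first step 1 ends with $|A'|\ge2$, the expected score is at most $\max_b\Phi_2(0,b)<0.92$.

Otherwise $A'=\{z\}$ has $b\le5$ free neighbors, and its other neighbors are minus. Suppose two or three of the free neighbors are plus. Two of them have at least nine unexamined neighbors between them, of which at most one may be plus. This has probability at most $10/512$. The score is at most $18-(6-b)=12+b$, since $|\partial A|\le18$. The expected score is therefore at most

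$$2^{-b}\Big[b+bV_2(b-1)+\Big(\binom b2+\binom b3\Big)\frac{10(12+b)}{512}\Big].$$

This vanishes for $b=0$. For $b=1,\dots,5$ it is at most $0.81$, $0.994$, $0.95$, $0.83$ and $0.68$. This proves (7). ∎

*Proof of Theorem 2(a).* First let $p=0$, and consider a ground state in $B_R$ with either boundary condition. Call $x$ *wrong* if $S_x=-a_x$. Since $h>4J$, all six neighbors of a wrong site have the same spin as that site, for otherwise flipping it would lower the energy. Wrongness therefore spreads through its cluster inside $B_R$.

If a wrong site $x\in B_{R-4}$ is not small, it belongs to a connected set of five wrong sites of one sign. This set has at most 22 boundary bonds. Flipping it changes the energy by at most $2(22J-5h)<0$, a contradiction. Hence every site of $B_{R-4}$ that is not small has $S_x=a_x$ in all ground states, and its boundary influence tends to zero as $T\to0$.

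Apply (5), with $V$ the connected set of small sites containing the origin. By Lemma 5,

$$\limsup_{T\to0}\bar I_R\le Ce^{-c(R-5)}.$$

Fix $R$ so large that the right side satisfies (3). Then (3) holds for all small $T$. Changing $p$ from zero alters $\bar I_R$ by at most $p|B_R|$, so small $p$ is also allowed. ∎

*Proof of Theorem 2(c).* For $h>6J$, every site with $a_x\ne0$ follows its field in all ground states. The remaining sites form independent site percolation of density $p<p_c$, whose connection probabilities decay exponentially [17]. The last paragraph of the preceding proof applies with these sites in place of the small ones. ∎

### F. Bimodal distribution at higher temperature

*Proof of Theorem 2(b).* We average Weitz's recursion [18] over the disorder. The recursion was applied to the RFIM in Ref. [19].

Consider systems obtained from $B_R$ by deleting sites, where each bond to a deleted site is either removed or attached to a frozen spin. These choices are made independently of the disorder. Write $\langle S_x\rangle=\tanh Y_x$, and set

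$$g(Y)=\tfrac12\ln\frac{\cosh(Y+\beta J)}{\cosh(Y-\beta J)},\qquad g'(Y)=\frac{\sigma}{\cosh2Y+\lambda}.$$

Express the ratio of the partition functions with $S_x=+1$ and $S_x=-1$ as a telescoping product, switching one bond at $x$ at a time. This gives $Y_x=\beta ha_x+u_x$, where $u_x$ is a sum over the bonds at $x$. A frozen neighbor contributes $\pm\beta J$. Any other neighbor $y$ contributes $g(Y_y)$, evaluated with $x$ deleted, the bond $xy$ removed, and the other bonds at $x$ frozen. In particular, $u_x$ is independent of $a_x$.

Let superscripts $\pm$ denote the outer boundary condition. By the FKG inequality $u_x^+\ge u_x^-$, so

$$\mathbb E\big[g(Y_x^+)-g(Y_x^-)\big]\le\chi\,\mathbb E\big[u_x^+-u_x^-\big],\qquad\chi=\sup_u\mathbb E\,g'(\beta ha_x+u).$$

After the first step of the recursion, each site has at most five bonds. Since $|g|\le\beta J$, iteration up to the boundary gives $\bar I_R\le C(5\chi)^{R-1}$.

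For $p=0$, put $X=\cosh2u$ and $G=\cosh2\beta h$. Then

$$\mathbb E\,g'(\beta ha_x+u)=\frac{\sigma(GX+\lambda)}{X^2+2\lambda GX+G^2+\sigma^2}.$$

Thus $5\chi<1$ if the polynomial $X^2-(5\sigma-2\lambda)GX+G^2-\sigma(5\lambda-\sigma)$ has no real zero. The condition $\tanh\beta J<2/5$ is equivalent to $|5\sigma-2\lambda|<2$, and (4) then says that the discriminant is negative. ∎

## IV. Concluding remarks

We have shown that the driven RFIM has a unique, dynamically paramagnetic periodic state at low frequency whenever the cycle reaches an amplitude satisfying (3). Equivalently, dependence on the initial state at arbitrarily low frequencies requires $\bar I_R\ge cR^{-(d-1)}$ at *every* amplitude swept by the drive. This excludes, at low frequency, the low-temperature coexistence region of Ref. [11] and parts of its ferromagnetic region. The proof also lowers the explicit low-temperature bound for decay of boundary influence in the static bimodal model from $6J$ to $4.4J$.

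The argument shows what the decoupling approximation misses. In EFT, a small magnetization decays exponentially in one part of the cycle and grows exponentially in another, so its fate depends only on the cycle average $\bar\Lambda_1$. On the lattice, a surviving disagreement can spread over a volume of order at most $\tau^d$ in one cycle. A short passage through the static paramagnetic phase suppresses disagreements faster than any power of $\tau$, and this outweighs the spreading.

The results have three limitations. The thresholds $\omega_0$ and $T_0$ are not explicit. For $k_BT_0\le k_BT\le2.37J$, which includes the upper part of the EFT coexistence region, our conclusion is conditional on (3), although static numerics [5] suggest that (3) holds there with a wide margin. Finally, we do not prove that the lattice model orders at high frequency, nor do we exclude coexistence there.
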